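\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\def\D{{\mathbb D}} \def\T{{\mathbb T}} \def\C{{\mathbb C}}
\def\Re{\operatorname{Re}}
\def\dist{\operatorname{dist}}
\def\sF{{\mathsf F}} \def\sS{{\mathsf S}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Littlewood's estimate in the polydisc]{Littlewood's coefficient estimate fails for starlike mappings of the polydisc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f=\sum_{m\ge1}P_m$ be the homogeneous expansion of a normalized starlike mapping of the polydisc $\D^n$. Gong's version of the Bieberbach conjecture predicts that $\|P_m\|\le m$, while the growth theorem gives $\|P_m\|=O(m^2)$, in both cases uniformly in $n$. We show that the predicted order of growth is wrong. For $0<\delta<1$ and $n\ge5$ there is a starlike mapping of $\D^n$ with $\|P_m\|\ge c\,n^{1-\delta}m$ for infinitely many $m$, and the best bound valid in all dimensions is not $O(m^{1+\gamma})$ for some $\gamma>0$. For mappings with parametric representation, no linear bound holds in any fixed dimension $n\ge5$. The examples are obtained by prescribing explicit rational infinitesimal generators.
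\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The growth of the coefficients of a univalent function $\zeta+a_2\zeta^2+\cdots$ in the unit disc is one of the oldest topics of geometric function theory. Littlewood \cite{Lit} found the correct order in 1925, by proving that $|a_m|<em$. Sixty years later de Branges \cite{dB} obtained the bound $|a_m|\le m$ conjectured by Bieberbach. In several variables univalence alone gives no bound, as the shears $(w_1+bw_2^2,w_2)$ show, and one has to work in a smaller class. The monographs \cite{Gong} and \cite{GK} give an account of this theory. We equip $\C^n$ with the maximum norm, so that its unit ball is $\D^n$.

\begin{definition}
A univalent holomorphic mapping $f:\D^n\to\C^n$ belongs to the class $S^*(\D^n)$ of \emph{normalized starlike mappings} if:
\begin{enumerate}
\item $f(0)=0$ and $Df(0)=I$;
\item $xf(\D^n)\subset f(\D^n)$ for every $x\in[0,1]$.
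\end{enumerate}
We write $f=\sum_{m\ge1}P_m$, with $P_m$ homogeneous of degree $m$, and $\|P_m\|=\sup_{\|w\|\le1}\|P_m(w)\|$.
\end{definition}

Gong \cite{Gong} conjectured that $\|P_m\|\le m$ for all $f\in S^*(\D^n)$ and all $m,n$. This is known as the Bieberbach conjecture in several complex variables. It has also been considered for the larger class $S^0(\D^n)$ of mappings with parametric representation (see \cite[Remark 4.2]{Sch}). The case $m=2$ is due to Poreda \cite{Por}. For higher degrees the conjecture has been verified under additional hypotheses on the form of $f$; see \cite{LLX}, \cite{HKK} and, for a recent account, \cite{MBH}. On the Euclidean ball the corresponding inequality already fails for $m=2$ \cite{RS}, and modified questions are proposed in \cite{BR}. For the whole class $S^*(\D^n)$, the best estimate we know of for large $m$ comes from the growth theorem (see \cite{GHK}, \cite{GK}):
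\begin{equation}\label{quadratic}
\|P_m\|\le\Big(\frac{e(m+1)}2\Big)^2\le e^2m^2 .
\end{equation}
Thus even the analogue of Littlewood's theorem, that is, $\|P_m\|\le Cm$ with an absolute constant $C$, has remained undecided.

Our aim is to settle this question of order. The answer is negative, and the failure is by a power of $m$. In Section \ref{sec:koenigs} we prove

\begin{theorem}[Theorem \ref{main} and Corollary \ref{power}]
There are absolute constants $c,\gamma>0$ such that:
\begin{enumerate}
\item[a)] For every $\delta\in(0,1)$ and $n\ge5$ there is $f\in S^*(\D^n)$ with $\|P_m\|\ge c\,n^{1-\delta}m$ for infinitely many $m$.
\item[b)] For infinitely many $m$ there are $n$ and $f\in S^*(\D^n)$ with $\|P_m\|\ge m^{1+\gamma}$.
\end{enumerate}
\end{theorem}

So Gong's conjecture cannot be repaired by inserting a constant, nor a power of $\log m$. In the class $S^0$ the dimension need not grow. This is the content of Section \ref{sec:parametric}:

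\begin{theorem}[Theorem \ref{fixed}]
Let $n\ge5$. There is no constant $C$ such that $\|P_m\|\le Cm$ for all $m$ and all $f\in S^0(\D^n)$.
\end{theorem}

Our approach has a parallel in the work of Contreras, G\'omez-Cabello and Rodr\'iguez-Piazza \cite{CGR}. Building on Berkson and Porta \cite{BP}, they showed that every Dirichlet series $H$ with non-negative real part in the right half-plane generates a semigroup in the Gordon--Hedenmalm class. One can therefore choose the generator freely and study the Koenigs function without ever computing the semigroup. Under the Bohr lift $w_j=p_j^{-s}$, where $p_j$ is the $j$-th prime, their equation $\dot s=H(s)$ becomes the system $\dot w_j=-(\log p_j)\,w_j\,\mathcal BH(w)$ on a polydisc, in which one function with positive real part drives all the coordinates. Starlike mappings are Koenigs maps too. We construct them from their generators, but we let each coordinate be driven by its own functions of the others. As in \cite{CGR}, the Julia--Wolff--Carath\'eodory theorem provides the lower bounds for real parts.

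The new ingredient is in Section \ref{sec:transfer}. The semigroup of the Koebe function leaves the boundary at the slowest possible rate, but it does so at only one point of the circle. We find a polynomial in four variables which allows one coordinate to inherit this behaviour from two others, with an arbitrarily small loss. Repeating the operation along a binary tree, we obtain a component of $f$ that grows almost like the Koebe function in many directions at once.

Section \ref{sec:generators} contains the standard facts on semigroups in the polydisc that we use, together with some elementary inequalities.

\section{Starlike mappings and their infinitesimal generators}\label{sec:generators}

\subsection{Semigroups and Koenigs maps}
Let $k(\zeta)=\zeta/(1-\zeta)^2$ be the Koebe function. We denote by $\mathcal M$ the class of holomorphic mappings $H:\D^n\to\C^n$ such that $H(0)=0$, $DH(0)=I$ and
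\[
\Re\frac{H_j(w)}{w_j}\ge0\quad\text{whenever } |w_j|=\|w\|>0 .
\]
For the next result see \cite{Por}, \cite{GHK} or \cite[Chapter 8]{GK}.

\begin{theorem}\label{loewner}
Suppose that $H(\cdot,t)\in\mathcal M$ for $t\ge0$ and that $H$ is measurable in $t$. Then the problem
\[
\frac{\partial\Phi_t(w)}{\partial t}=-H(\Phi_t(w),t),\qquad \Phi_0(w)=w\in\D^n,
\]
has a unique solution $\Phi_t(w)\in\D^n$, $t\ge0$, and
\begin{equation}\label{growth}
k(\|\Phi_t(w)\|)\le e^{-t}k(\|w\|).
\end{equation}
The limit $f=\lim_{t\to\infty}e^t\Phi_t$ exists locally uniformly. It is holomorphic and univalent, with $f(0)=0$ and $Df(0)=I$.
\end{theorem}

The class $S^0(\D^n)$ consists of these limits. If $H$ does not depend on $t$, then $\{\Phi_t\}$ is a semigroup and $f\circ\Phi_t=e^{-t}f$. In that case $f$ is the \emph{Koenigs map} of the semigroup, and it belongs to $S^*(\D^n)$. Note also that $e^{T}f\circ\Phi_T\in S^0(\D^n)$ for every $f\in S^0(\D^n)$ and every flow $\Phi$ as in the theorem: follow the field of $\Phi$ up to time $T$, and that of $f$ afterwards.

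\subsection{Julia's lemma}
Let $\C_+$ be the right half-plane. For $\xi\in\D$ we write
\[
u(\xi)=\frac{1+\xi}{1-\xi},\qquad a(\xi)=\Re u(\xi)=\frac{1-|\xi|^2}{|1-\xi|^2}.
\]
The level sets of $a$ are the horocycles at $1$. We recall the Julia--Wolff--Carath\'eodory theorem \cite[Theorem 1.7.8]{BCD}: if $W:\C_+\to\C_+$ is holomorphic, then $W(s)/s$ has a non-tangential limit $\kappa\in[0,\infty)$ at infinity, and $\Re W(s)\ge\kappa\Re s$ for all $s$. The following consequence is a form of Julia's lemma for the polydisc (compare \cite{Abate}).

\begin{lemma}\label{julia}
Let $\Omega$ be a polynomial mapping $\D^d$ into $\D$, with $\Omega(1,\dots,1)=1$. Suppose that the numbers $\lambda_j=\partial_j\Omega(1,\dots,1)$ are non-negative and not all zero. Then
\[
\frac1{a(\Omega(\xi))}\le\sum_{j=1}^d\frac{\lambda_j}{a(\xi_j)},\qquad \xi\in\D^d .
\]
In particular, $a(\xi^N)\ge a(\xi)/N$ for $\xi\in\D$ and $N\ge1$.
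\end{lemma}

\begin{proof}
Write $u(\xi_j)=a_j+ib_j$, and define $\xi_j(s)\in\D$ by $u(\xi_j(s))=a_js+ib_j$ for $s\in\C_+$. As $s\to+\infty$ we have $1-\xi_j(s)=2/(a_js)+O(s^{-2})$. Hence $W(s)=u(\Omega(\xi(s)))$ satisfies $W(s)/s\to\kappa=(\sum_j\lambda_j/a_j)^{-1}$, and so $\Re W(1)\ge\kappa$.
\end{proof}

\subsection{Three families of generators}
We shall use the fields of Berkson--Porta type
\[
\sF(v,\omega)=\frac{(1-v)(v-\omega)}{1-\omega},\qquad
\sS(v,\omega)=\frac{\sF(v,\omega)-\sF(-v,-\omega)}2=\frac{(v-\omega)(1-v\omega)}{1-\omega^2}.
\]
Let $v$ be one of the coordinates of $w\in\D^n$. A function on $\D^n$ is \emph{admissible for $v$} if it is a convex combination of functions of the forms
\[
v/V(w),\qquad \sF(v,\omega(w)),\qquad \sS(v,\omega(w)).
\]
Here $V:\D^n\to\C_+$ is holomorphic with $V(0)=1$, and $\omega:\D^n\to\D$ is holomorphic with $\omega(0)=0$ and $D\omega(0)=0$.

\begin{lemma}\label{admissible}
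If each component $H_j$ of $H$ is admissible for $w_j$, then $H\in\mathcal M$.
\end{lemma}

\begin{proof}
The three functions are $v+O(\|w\|^2)$, so $H$ is normalized. The sign condition is clear for $v/V$, and for $\sS$ it follows from the one for $\sF$. If $|v|=1$ and $|\omega|<1$, then $\Re(\bar v\,\sF(v,\omega))=\frac12|1-v|^2a(\omega)\ge0$. For $|b|<1$ the function $\sF(v,bv^2)/v$ is holomorphic near $\overline\D$, so its real part is non-negative in $\D$. By continuity this also holds for $|b|=1$. Finally, if $|v|=\|w\|$, Schwarz's lemma gives $|\omega(w)|\le|v|^2$.
\end{proof}

\begin{lemma}\label{inequalities}
Let $v(t),\omega(t)\in\D$ and $V(t)\in\C_+$.
\begin{enumerate}
\item[a)] If $\dot v=-v/V$, then $\frac d{dt}a(v)\ge-\dfrac{a(v)^2}{2\Re V}$.
\item[b)] If $\dot v=-\sF(v,\omega)$, then $\frac d{dt}u(v)=u(\omega)-u(v)$.
\item[c)] If $\dot v=-\sS(v,\omega)$, then $\frac d{dt}a(v)\ge\dfrac12\Big(a(\omega)-\dfrac{a(v)^2}{a(\omega)}\Big)$.
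\end{enumerate}
For a convex combination of these fields, $\frac d{dt}a(v)$ is bounded below by the same combination of the lower bounds.
\end{lemma}

\begin{proof}
Since $\frac d{dt}u(v)=2\dot v/(1-v)^2$, this derivative equals, respectively,
\[
\frac{1-u(v)^2}{2V},\qquad u(\omega)-u(v),\qquad \frac12\Big(u(\omega)-\frac{u(v)^2}{u(\omega)}\Big),
\]
and it depends linearly on the field. To conclude, note that for $U\in\C$ and $V\in\C_+$,
\[
\Re\frac{U^2}V=\frac{(\Re U)^2}{\Re V}-\frac{(\Re U\operatorname{Im}V-\operatorname{Im}U\Re V)^2}{|V|^2\Re V}\le\frac{(\Re U)^2}{\Re V}.\qedhere
\]
\end{proof}

Fix $r\in(0,1)$ and put $a_0=(1+r)/(1-r)$. For a curve $\xi(t)$ in $\D$ we write
\[
[\xi](t)=\frac{e^{t/2}\,a(\xi(t))}{a_0}.
\]
This compares $\xi$ with the orbit of $r$ under the semigroup of the Koebe function.

\begin{lemma}\label{koebe}
Suppose that $\dot d=-d/u(d)$, $\dot x=-x/V$ and $d(0)=x(0)=r$, where $\Re V\ge a(d)/b$ for a constant $b\ge1$. Then $[d]\ge1$, and $[x^N]\ge1/(bN)$ for all $N\ge1$.
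\end{lemma}

\begin{proof}
The first equation gives $u(d)^2=1+e^{-t}(a_0^2-1)$, so $[d]\ge1$. By Lemma \ref{inequalities}\,a),
\[
\frac d{dt}\,\frac1{a(x)}\le\frac1{2\Re V}\le\frac{b\,e^{t/2}}{2a_0}.
\]
Integrating, we get $[x]\ge1/b$. Lemma \ref{julia} completes the proof.
\end{proof}

\section{The transfer of boundary contact}\label{sec:transfer}

In this section we construct the basic element of our generators. For $0<\varepsilon\le1/4$ and $(y,z,d_+,d_-)\in\C^4$, put
\[
p=\frac{y+z}2,\qquad q=\frac{y-z}2,\qquad Q=p^2+q^2=\frac{y^2+z^2}2,
\]
and define
\begin{equation}\label{Omega}
\begin{split}
R&=(1-\varepsilon)Q+\varepsilon\big(p(1-q^2)\,d_++q(1-p^2)\,d_-\big),\\
\Omega(y,z,d_+,d_-)&=(1-\varepsilon^2+\varepsilon^2Q)\,R .
\end{split}
\end{equation}
The polynomial $\Omega$ has no constant or linear terms, and
\begin{equation}\label{symmetry}
\Omega(y,-z,d_-,d_+)=\Omega(y,z,d_+,d_-).
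\end{equation}

\begin{proposition}\label{polynomial}
The polynomial $\Omega$ maps $\D^4$ into $\D$. Moreover, with $\mu=1-\varepsilon/2+\varepsilon^2$,
\begin{equation}\label{gain}
\frac1{a(\Omega(y,z,d_+,d_-))}\le\frac\mu{a(y)}+\frac\mu{a(z)}+\frac\varepsilon{a(d_+)}\qquad\text{in }\D^4.
\end{equation}
\end{proposition}

\begin{proof}
It is enough to bound $|\Omega|$ on $\T^4$. Writing $y=\zeta e^{i\vartheta}$ and $z=\zeta e^{-i\vartheta}$, we have $p=\zeta\cos\vartheta$, $q=i\zeta\sin\vartheta$ and $Q=\zeta^2\cos2\vartheta$. By \eqref{symmetry} we may assume that $s:=|q|\le|p|$. Then $|Q|=1-2s^2$. Also $|p(1-q^2)|\le1+s^2$ and, since $1-p^2=1-Q+q^2$, we have $|q(1-p^2)|\le s|1-Q|+s^2$. Therefore
\[
|R|\le1-(2-4\varepsilon)s^2+\varepsilon s|1-Q|\le1-s^2+\varepsilon s|1-Q|\le1+\frac{\varepsilon^2}4|1-Q|^2 .
\]
On the other hand,
\[
|1-\varepsilon^2+\varepsilon^2Q|^2=1-\varepsilon^2+\varepsilon^2|Q|^2-\varepsilon^2(1-\varepsilon^2)|1-Q|^2\le1-\frac{\varepsilon^2}2|1-Q|^2 .
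\]
Hence $|1-\varepsilon^2+\varepsilon^2Q|\le1-\frac{\varepsilon^2}4|1-Q|^2$, and $|\Omega|\le1$.

At the point $(1,1,1,1)$ we have $p=1$, $q=0$ and $\Omega=1$. There the partial derivatives of $\Omega$ with respect to $p,q,d_+,d_-$ are $2-\varepsilon+2\varepsilon^2$, $0$, $\varepsilon$, $0$. Thus $\partial_y\Omega=\partial_z\Omega=\mu$, and \eqref{gain} follows from Lemma \ref{julia}.
\end{proof}

\begin{remark}
The point of \eqref{gain} is that $2\mu<2$, that $2\mu+\varepsilon=2+2\varepsilon^2$, and that $d_-$ does not appear. By \eqref{symmetry}, the same inequality holds with $-z$ and $d_-$ in place of $z$ and $d_+$. So $z$ acts as a switch, which tells $\Omega$ which of the two variables $d_\pm$ it should follow.
\end{remark}

From now on, $\theta\in(0,1)$ is a parameter and $\varepsilon=(1-\theta)/4$. Then $2\mu+\varepsilon\theta=2-2\varepsilon^2<2$, so we can fix $\eta=\eta(\theta)\in(0,1/4)$ such that
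\begin{equation}\label{eta}
(1-\eta)\Big(\frac{2\mu}{1-4\eta}+\varepsilon\theta\Big)^{-1}\ge\frac12+\eta .
\end{equation}
Given $A\in(0,1]$, we put $\alpha=\eta A$ and consider the system
\begin{equation}\label{node}
\begin{cases}
\dot y=-(1-\alpha)\,\sF\big(y,\Omega(y,z,d_+,d_-)\big)-\alpha\,\sF(y,\omega^2),\\[2pt]
\dot z=-(1-\alpha)\,z/u(y)-\alpha\,\sS(z,\omega).
\end{cases}
\end{equation}
It is invariant under the substitution
\begin{equation}\label{flip}
(y,z,d_+,d_-,\omega)\mapsto(y,-z,d_-,d_+,-\omega).
\end{equation}
The terms containing $\omega$ create a very weak contact of $y$ and $z$ with the boundary, and the other terms amplify it. To make this precise, let
\[
\varphi(t)=\min\Big\{1,\frac{\alpha A}2(e^{\eta t}-1)\Big\},\qquad t_A=\frac1\eta\log\Big(1+\frac2{\eta A^2}\Big),
\]
so that $\varphi(t)=1$ for $t\ge t_A$.

\begin{theorem}\label{transfer}
Let $y,z,d_+,d_-,\omega:[0,\infty)\to\D$ be continuous curves satisfying \eqref{node}. Suppose that $[\omega]\ge A$ and $[d_+]\ge\beta\varphi$ on $[0,\infty)$, where $0<\beta\le1$. Then $[y]\ge\theta\beta\varphi$ on $[0,\infty)$.
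\end{theorem}

\begin{proof}
Put $Y=[y]$, $Z=[z]$ and $D=[d_+]$. By Lemma \ref{julia}, $[\omega^2]\ge A/2$. Lemma \ref{inequalities} and \eqref{gain} give
\begin{align}
\dot Y&\ge-\frac Y2+(1-\alpha)\Big(\frac\mu Y+\frac\mu Z+\frac\varepsilon D\Big)^{-1}+\frac{\alpha A}2,\label{Y}\\
\dot Z&\ge\frac Z2-\frac{Z^2}{2Y}-\frac{\alpha Z^2}{2A}+\frac{\alpha A}2.\label{Z}
\end{align}
We use the usual barrier argument for cooperative systems. Let $\psi=\theta\beta\varphi$. Then $\psi\le1$ and $D\ge\psi/\theta$, and the left derivative of $\psi$ satisfies
\begin{equation}\label{psi}
\psi'\le\eta\psi+\eta\,\frac{\alpha A}2.
\end{equation}
We claim that $Y>\psi$ and $Z>(1-4\eta)\psi$ at all times. This is true at $t=0$, because $\psi(0)=0$. Suppose that $t_0>0$ is the first time at which one of the two inequalities becomes an equality.

If $Y=\psi$ at $t_0$, then \eqref{Y}, \eqref{eta} and $\alpha\le\eta$ give, at that time,
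\[
\dot Y\ge\eta\psi+\frac{\alpha A}2>\psi'.
\]
If $Z=(1-4\eta)\psi$ at $t_0$, then $Z/Y\le1-4\eta$ and $\alpha Z/A\le\eta$. By \eqref{Z} and \eqref{psi},
\[
\dot Z\ge\Big(2\eta-\frac\eta2\Big)Z+\frac{\alpha A}2>(1-4\eta)\psi' .
\]
In both cases a function that is positive on $[0,t_0)$ and vanishes at $t_0$ has a positive left derivative at $t_0$. This is impossible, and the claim follows.
\end{proof}

\section{The Koenigs map of a tree of generators}\label{sec:koenigs}

The main result of this section is the following.

\begin{theorem}\label{main}
There is an absolute constant $c>0$ with the following property. For every $\delta\in(0,1)$ there is $B\ge1$ such that, for every $n\ge5$, some $f\in S^*(\D^n)$ satisfies
\[
\max_{\sqrt M\le m\le M^2}\frac{\|P_m\|}m\ge c\,n^{1-\delta}\qquad\text{for all }M\ge n^B.
\]
\end{theorem}

We first define the generator and estimate its Koenigs map. The proof of the theorem comes at the end of the section.

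\subsection{The infinitesimal generator}
Let $\theta=2^{-\delta/6}$, $L\ge1$, $K=2^L$ and $A=1/(6K^2)$. For $0\le j\le L$, let $G_j$ be the group of roots of unity of order dividing $2^{L-j}$. Squaring maps $G_{j-1}$ two-to-one onto $G_j$. We label the coordinates of $\C^{3K-1}$ as follows:
\begin{itemize}
\item one coordinate $x$;
\item $2K-1$ coordinates $y_{j,\rho}$, with $0\le j\le L$ and $\rho\in G_j$;
\item $K-1$ coordinates $z_{j,\sigma}$, with $1\le j\le L$ and one $\sigma$ from each pair $\{\sigma,-\sigma\}\subset G_{j-1}$.
\end{itemize}
We also set $z_{j,-\sigma}=-z_{j,\sigma}$. The system $\dot w=-H(w)$ consists of the equations
\begin{equation}\label{leaves}
\dot y_{0,\rho}=-\frac{y_{0,\rho}}{u(y_{0,\rho})},\qquad
\dot x=-\frac xV,\qquad
V=\frac13\Big(1+u(y_{L,1})+\frac1K\sum_{\rho\in G_0}u(y_{0,\rho})\Big),
\end{equation}
together with the system \eqref{node}, for each $1\le j\le L$ and $\sigma\in G_{j-1}$, in the variables
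\begin{equation}\label{tree}
y=y_{j,\sigma^2},\qquad z=z_{j,\sigma},\qquad d_\pm=y_{j-1,\pm\sigma},\qquad \omega=\bar\sigma\,x^{K+2^{j-1}}.
\end{equation}
Replacing $\sigma$ by $-\sigma$ amounts to the substitution \eqref{flip}, so $H$ is well defined. The functions $\Omega$ and $\omega$ vanish to second order at the origin. Hence $H\in\mathcal M$ by Lemma \ref{admissible}.

Let $f\in S^*(\D^{3K-1})$ be the Koenigs map of $H$. Let $\mathbf e$ be the vector of norm one with coordinates $x=1$ and $y_{0,\rho}=\bar\rho$, all the others being zero. Denote by
\[
g(\zeta)=\sum_{m\ge1}b_m\zeta^m
\]
the $x$-component of $f(\zeta\mathbf e)$. Clearly $|b_m|\le\|P_m\|$.

\subsection{Symmetry and radial growth}

\begin{lemma}\label{rotation}
We have $b_m=0$ unless $m\equiv1\pmod K$.
\end{lemma}

\begin{proof}
For $\tau\in G_0$, let $T_\tau$ be the linear isometry which replaces
\[
x\ \text{ by }\ \tau x,\qquad y_{j,\rho}\ \text{ by }\ y_{j,\rho\bar\tau^{2^j}},\qquad z_{j,\sigma}\ \text{ by }\ z_{j,\sigma\bar\tau^{2^{j-1}}}.
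\]
It leaves $V$ unchanged. It also replaces the five variables \eqref{tree} of index $(j,\sigma)$ by those of index $(j,\sigma\bar\tau^{2^{j-1}})$; for $\omega$ this uses $\tau^K=1$. So $T_\tau$ commutes with $H$, and therefore with the semigroup and with $f$. Since $T_\tau\mathbf e=\tau\mathbf e$, we get $g(\tau\zeta)=\tau g(\zeta)$.
\end{proof}

\begin{proposition}\label{radial}
Let $c_0=2^{-7}e^{-5/2}$. If $r\in(0,1)$ and $1/(1-r)\ge3Ke^{t_A/2}$, then
\[
|g(r)|\ge\frac{c_0K^{-\delta}}{(1-r)^2}.
\]
\end{proposition}

\begin{proof}
Consider the orbit $w(t)$ of $r\mathbf e$. Along it, $x(0)=y_{0,1}(0)=r$ and $\Re V\ge a(y_{0,1})/(3K)$. Since $K+2^{j-1}\le2K$, Lemma \ref{koebe} gives
\[
[y_{0,1}]\ge1\ge\varphi,\qquad [x^{K+2^{j-1}}]\ge A\quad(1\le j\le L).
\]
We apply Theorem \ref{transfer} to \eqref{tree} with $\sigma=1$, successively for $j=1,\dots,L$. This yields $[y_{L,1}]\ge\theta^L\varphi$.

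Let $T=2\log a_0$. Since $a_0\ge1/(1-r)\ge3Ke^{t_A/2}$, we have $T\ge t_A$ and $r\ge1/2$. By \eqref{leaves},
\begin{equation}\label{logg}
\log|g(r)|=\log r+T-\int_0^T\Re\frac1V\,dt-\int_T^\infty\Big(\Re\frac1V-1\Big)dt .
\end{equation}
We estimate the integrals on three intervals, using $\Re(1/V)\le1/\Re V$ on the first two.

On $[0,t_A]$ we have $\Re V\ge a_0e^{-t/2}/(3K)$, so that
\[
\int_0^{t_A}\Re\frac1V\,dt\le\frac{6Ke^{t_A/2}}{a_0}\le2 .
\]
On $[t_A,T]$ we have $\varphi=1$, and hence $3\Re V\ge1+\theta^Le^{(T-t)/2}$. Thus
\[
\int_{t_A}^T\Re\frac1V\,dt\le3\int_0^\infty\frac{ds}{1+\theta^Le^{s/2}}=6\log(1+\theta^{-L}).
\]
For $t\ge T$ we use Harnack's inequality, \eqref{growth} and $4k(r)\le a_0^2=e^T$:
\[
\Re\frac1V\le\frac{1+\|w(t)\|}{1-\|w(t)\|}=\sqrt{1+4k(\|w(t)\|)}\le1+\frac12e^{T-t}.
\]
So the last integral in \eqref{logg} is at most $1/2$. Altogether,
\[
|g(r)|\ge\tfrac12e^{-5/2}(1+\theta^{-L})^{-6}a_0^2\ge c_0\,\theta^{6L}(1-r)^{-2},
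\]
and $\theta^{6L}=K^{-\delta}$.
\end{proof}

\subsection{The coefficients}

\begin{proof}[Proof of Theorem \ref{main}]
Take the largest $K=2^L$ such that $3K-1\le n$. Then $K\ge2$ and $n/6\le K\le n$. Completing the Koenigs map above with the identity in the remaining variables, we obtain an element of $S^*(\D^n)$.

Let $M\ge n^B$ and $r=1-1/M$. We have
\[
e^{t_A/2}=(1+72K^4/\eta)^{1/(2\eta)},
\]
and $\eta$ depends only on $\delta$. So if $B=B(\delta)$ is large enough, Proposition \ref{radial} applies and $|g(r)|\ge c_0K^{-\delta}M^2$.

By \eqref{quadratic}, the terms of $\sum|b_m|r^m$ with $m<\sqrt M$ or $m>M^2$ add up to at most $C_1M^{3/2}$, where $C_1$ is an absolute constant. Increasing $B$, we may assume that this is at most $\frac12c_0K^{-\delta}M^2$. Next, $K\le M$ gives $1-r^K\ge K/(2M)$, and so
\[
\sum_{m\equiv1\ (\mathrm{mod}\ K)}mr^m\le K\sum_{i\ge0}(i+1)r^{iK}=\frac K{(1-r^K)^2}\le\frac{4M^2}K .
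\]
By Lemma \ref{rotation}, it follows that
\[
\frac12c_0K^{-\delta}M^2\le\frac{4M^2}K\,\max_{\sqrt M\le m\le M^2}\frac{|b_m|}m .
\]
Hence the maximum is at least $c_0K^{1-\delta}/8\ge c_0n^{1-\delta}/48$.
\end{proof}

\begin{corollary}\label{power}
There is $\gamma>0$ such that
\[
\sup_{n}\ \sup_{f\in S^*(\D^n)}\|P_m\|\ge m^{1+\gamma}\qquad\text{for infinitely many }m .
\]
\end{corollary}

\begin{proof}
Take $\delta=1/2$ and $M=n^B$ in Theorem \ref{main}. For each $n\ge5$ we get $m\in[n^{B/2},n^{2B}]$ with $\|P_m\|\ge c\,n^{1/2}m\ge c\,m^{1+1/(4B)}$. So any $\gamma\in(0,1/(4B))$ will do.
\end{proof}

\section{Mappings with parametric representation in a fixed dimension}\label{sec:parametric}

When the field may depend on time, the same five coordinates can be used again and again. In this section we prove

\begin{theorem}\label{fixed}
Let $n\ge5$. Then $\sup\{\|P_m\|/m:\ m\ge1,\ f\in S^0(\D^n)\}=\infty$.
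\end{theorem}

It suffices to treat $n=5$. Let $\mathbf 1=(1,\dots,1)$ and let $dS$ be area measure. For $f\in S^0(\D^5)$ and a non-empty compact set $E\subset\D$, put
\[
J(f,E)=\dist(E,\T)^2\int_E\|f(\zeta\mathbf 1)\|^2\,dS(\zeta).
\]
We shall show that $J$ can always be increased by a fixed factor. Iterating a single building block in this way is in the spirit of the fractal constructions of \cite{CJ} and \cite{BS}.

\begin{lemma}\label{doubling}
There is $\rho>0$ with the following property, where $\Delta=\{\zeta\in\D:|\zeta-1|<\rho\}$. For every $f\in S^0(\D^5)$ and every non-empty compact set $E\subset\Delta$, there are $\tilde f\in S^0(\D^5)$ and a non-empty compact set $\tilde E\subset\Delta$ such that $J(\tilde f,\tilde E)\ge\frac65J(f,E)$.
\end{lemma}

\begin{proof}
Define $\Psi:\C_+\to\D$ by $u(\Psi(s))=\sqrt{1+s^{-2}}$, with the principal root. Near the origin,
\[
\Psi(s)=(\sqrt{1+s^2}-s)^2=1-2s+O(s^2).
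\]
So $\Psi$ extends conformally to a neighbourhood of $0$, where it maps the imaginary axis into $\T$. We choose $\rho$ so small that the local inverse of $\Psi$ maps $\Delta$ into $\C_+$, and
\begin{equation}\label{Psi}
1-|\Psi(s)|\le2.02\,\Re s,\qquad |\Psi'(s)|\le2.02\qquad\text{for }s\in\Psi^{-1}(\Delta).
\end{equation}
Fix $N\ge2$ such that the points $\zeta_\pm=e^{\pm i\pi/(2N)}$ lie within distance $\rho/2$ of $1$. Let $\theta=9/10$ and $A=1/(2N)$. We call the five coordinates $x,y,z,v_+,v_-$, and we write $d_\pm=\bar\zeta_\pm v_\pm$. The flow will start at $\zeta\mathbf 1$ and run in two stages.

In the first stage, which lasts for a time $t_A$, we use the equations
\[
\dot v_\pm=-\frac{v_\pm}{u(d_\pm)},\qquad \dot x=-\frac{2x}{u(d_+)+u(d_-)},
\]
together with \eqref{node} for $\omega=-ix^N$. This field is in $\mathcal M$ by Lemma \ref{admissible}. Note that $\pm\omega=(\bar\zeta_\pm x)^N$. If $\zeta=r\zeta_\pm$, then Lemma \ref{koebe}, applied to $d_\pm$ and $\bar\zeta_\pm x$ with $b=2$, gives $[d_\pm]\ge1$ and $[\pm\omega]\ge A$. We can therefore apply Theorem \ref{transfer}, after the substitution \eqref{flip} in the case of the lower sign. If $U(\zeta)$ denotes the value of $u(y)$ at the end of this stage, we obtain
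\[
\Re U(r\zeta_\pm)\ge\theta e^{-t_A/2}\,\frac{1+r}{1-r},\qquad 0<r<1 .
\]
By the Julia--Wolff--Carath\'eodory theorem, there are numbers $\kappa_\pm\in[\theta,\infty)$ such that
\begin{equation}\label{atoms}
s\,U\Big(\zeta_\pm\frac{1-s}{1+s}\Big)\longrightarrow\kappa_\pm e^{-t_A/2}
\end{equation}
as $s\to0$ non-tangentially in $\C_+$.

In the second stage, which lasts for a time $t$, we use $\dot y=-y/u(y)$, and $\dot v=-\sF(v,y^2)$ for each of the other four coordinates $v$. This field is in $\mathcal M$ too. Since $u(y^2)=\frac12(u(y)+1/u(y))$, both $u(y)$ and $u(v)$ solve the linear equation $\dot X=u(y^2)-X$. Hence, at the end of this stage,
\begin{equation}\label{reset}
u(y)^2=1+e^{-t}(U(\zeta)^2-1),\qquad |u(v)-u(y)|\le2e^{-t}\,\frac{1+|\zeta|}{1-|\zeta|}.
\end{equation}
In the second formula we have used Schwarz's lemma to bound the values at the beginning of the stage.

Let $\Phi$ be the self-map of $\D^5$ produced by the two stages. Put
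\[
\lambda=e^{-(t_A+t)/2},\qquad \tilde f=\lambda^{-2}f\circ\Phi\in S^0(\D^5),\qquad
\chi_\pm(s)=\zeta_\pm\frac{1-\kappa_\pm\lambda s}{1+\kappa_\pm\lambda s}.
\]
We now let $t\to\infty$. By \eqref{atoms}, $e^{-t/2}U(\chi_\pm(s))\to1/s$ locally uniformly in $\C_+$. By \eqref{reset}, $\Phi(\chi_\pm(s)\mathbf 1)\to\Psi(s)\mathbf 1$, and therefore
\[
\lambda^2\tilde f(\chi_\pm(s)\mathbf 1)\longrightarrow f(\Psi(s)\mathbf 1)
\]
locally uniformly in $\C_+$. Let $E'=\Psi^{-1}(E)$ and $E_\pm=\chi_\pm(E')$. For large $t$, the sets $E_\pm$ are disjoint and contained in $\Delta$. Uniformly on $E'$ we have
\[
|\chi_\pm'(s)|\sim2\kappa_\pm\lambda,\qquad 1-|\chi_\pm(s)|\sim2\kappa_\pm\lambda\Re s .
\]
Using \eqref{Psi} and changing variables, we get
\begin{align*}
\liminf_{t\to\infty}\lambda^{-1}\dist(E_\pm,\T)&\ge\frac\theta{1.01}\dist(E,\T),\\
\liminf_{t\to\infty}\lambda^2\int_{E_\pm}\|\tilde f(\zeta\mathbf 1)\|^2\,dS&\ge\Big(\frac\theta{1.01}\Big)^2\int_E\|f(\zeta\mathbf 1)\|^2\,dS .
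\end{align*}
Since $2(\theta/1.01)^4>6/5$, the set $\tilde E=E_+\cup E_-$ has the required property for large $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fixed}]
Suppose that $\|P_m\|\le Cm$ for all $m$ and all $f\in S^0(\D^5)$. Let $E\subset\D$ be compact and $\sigma=\dist(E,\T)$. Applying Parseval's formula to each of the five components of $f(\zeta\mathbf 1)$ in the disc $|\zeta|\le1-\sigma$, we find that
\[
J(f,E)\le5\pi C^2\sigma^2\sum_{m\ge1}m(1-\sigma)^{2m}\le5\pi C^2 .
\]
However, starting from the identity mapping and a closed disc contained in $\Delta$, repeated use of Lemma \ref{doubling} shows that $J$ is unbounded. This is a contradiction.
\end{proof}

\begin{remark}
By Corollary \ref{power} and \eqref{quadratic}, the exponent of growth of the best dimension-free bound for starlike mappings lies in $(1,2]$. We have not determined its value. Also, the mappings in this section come from time-dependent fields, so our results do not decide whether starlike mappings of a fixed polydisc satisfy a linear bound with a constant $C_n$. Theorem \ref{main} shows that any such constants would satisfy $C_n\ge c\,n$ for $n\ge5$, as one sees by letting $\delta\to0$.
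\end{remark}

\end{document}
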